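\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Sublemma}{Lemma}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\newcommand{\GA}{\mathrm{GA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}

\title{A membership test for grounds and the Ground Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reitz proved that the Ground Axiom, which says that the universe does not arise from a smaller inner model by set forcing, is first-order expressible. A shorter proof is given here. It rests on a direct test: a set of ordinals lies in a ground exactly when almost all of its short subsequences do. The proof needs no uniqueness theorem for inner models, no fragment of $\ZFC$, and no passage to initial segments of the universe. The test also shows that the usual iteration for the $\GCH$ forces the Ground Axiom over every model of $\ZFC$, without preparatory coding.
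\end{abstract}

\section*{Introduction}

A forcing extension carries no label saying which of its sets were there before the forcing. To ask whether the universe is a forcing extension therefore seems to require a search through all of its inner models. Hamkins and Reitz made the negative answer into an axiom.

\begin{Def}
A \emph{ground} is an inner model $W$ of $\ZFC$ such that $V=W[G]$ for some $W$-generic filter $G$ on a poset $P\in W$. The \emph{Ground Axiom} ($\GA$) says that $V$ is the only ground.
\end{Def}

The main theorem of Reitz's dissertation \cite[Theorems 3 and 6]{Rei06}, published in \cite{Rei07}, is that a first-order sentence says the same thing. It is closely tied to the theorem of Laver \cite{Lav07} and Woodin \cite{Woo11} that a ground is definable from a parameter. The standard proof is indirect. Hamkins showed that a model of a suitable fragment of $\ZFC$ is uniquely determined by its subsets of a cardinal $\delta$, provided it has the $\delta$-cover and $\delta$-approximation properties of \cite{Ham03} and computes $\delta^+$ correctly. One then defines the ground as the union of the unique such submodels of suitable $V_\gamma$. Fuchs, Hamkins and Reitz \cite{FHR15} shortened the last part of Reitz's argument by using the textbook criterion for being an inner model. Usuba \cite{Usu19} proved a version of the uniqueness theorem with elementary submodels and very little choice. Schlutzenberg \cite{Sch22} showed that grounds are definable over a much weaker theory, and Glazer and Meadows \cite{GM26} have recently reduced the parameter in that setting.

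I will define the members of the ground directly, one set of ordinals at a time, without comparing candidate models. Several ingredients are borrowed. The interleaved chain and the transitive collapse in Lemma \ref{L:test} come from Hamkins's uniqueness argument; see \cite{Lav07,Rei06}. The closest relative of that lemma is Usuba's observation \cite[\S4]{Usu19} that a sufficiently closed elementary submodel meets a ground in a set of the ground. Studying a set through almost all of its collapses goes back to Kueker \cite{Kue77}. The new step is to use these ideas as a definition, in which the covering function of the ground is replaced by an existentially quantified function.

Section \ref{S:test} contains the whole proof, and the later sections are applications. In Section \ref{S:Phi}, I will recover the particular formula that Reitz used. In Section \ref{S:forcing}, I will give a new proof of his second principal result, that every model of $\ZFC$ has a class-forcing extension satisfying $\GA$.

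Cardinalities are computed in $V$, regular cardinals are infinite, and increasing sequences may repeat values. I will use the basic theory of forcing \cite{Jec03}, and the fact that in $\ZFC$ every set $x$ is coded by a set of ordinals $A$, from which it is recovered by a Mostowski collapse; in particular $x\in L[A]$. The arguments take place inside an arbitrary model of $\ZFC$, and grounds are not assumed in advance to be definable.

\section{A membership test expresses the Ground Axiom}\label{S:test}

\begin{Thm}[Reitz]\label{T:main}
There is a first-order sentence that is true in a model of $\ZFC$ if and only if that model satisfies the Ground Axiom.
\end{Thm}

Theorem \ref{T:explicit} will exhibit the sentence. It is built from the following test.

\begin{Def}\label{D:test}
Let $\delta$ be a regular cardinal and $z$ a set. Call a set \emph{small} if it has size less than $\delta$.
\begin{enumerate}
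\item For sets of ordinals $A$ and $a$, let $A^a=\{\ot(a\cap\xi)\mid \xi\in A\cap a\}$. This is the image of $A\cap a$ under the transitive collapse of $a$.
\item Given $c:[\lambda]^{<\delta}\to[\lambda]^{<\delta}$, a \emph{$c$-set} is the union of an increasing sequence $\langle a_i\mid i<\delta\rangle$ of small subsets of $\lambda$ such that $c(a_i)\subseteq a_{i+1}$ for all $i$.
\item Let $A$ be a set of ordinals and $\lambda$ the least ordinal including it. Then $A$ \emph{passes the $(\delta,z)$-test} if there is $c:[\lambda]^{<\delta}\to[\lambda]^{<\delta}$ such that $A^a\in z$ for every $c$-set $a$.
\item $W_{\delta,z}$ is the union of the models $L[A]$ for which $A$ passes the $(\delta,z)$-test.
\end{enumerate}
\end{Def}

The relation $x\in W_{\delta,z}$ is first-order in $x$, $\delta$ and $z$. Recall that a class $M$ is \emph{almost universal} if each subset of $M$ is included in an element of $M$. A transitive class is an inner model of $\ZF$ if and only if it is almost universal and closed under the finitely many G\"odel operations \cite[Theorem 13.9]{Jec03}.

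\begin{Thm}\label{T:explicit}
Every ground is of the form $W_{\delta,z}$. The Ground Axiom fails if and only if there are a regular cardinal $\delta$ and sets $z,P,G$ such that
\begin{enumerate}
\item $W_{\delta,z}$ is almost universal and closed under the G\"odel operations,
\item $P\in W_{\delta,z}$ is a poset, $G\subseteq P$ is a $W_{\delta,z}$-generic filter, and $G\notin W_{\delta,z}$,
\item every set is the value $\tau_G$ of some $P$-name $\tau\in W_{\delta,z}$.
\end{enumerate}
\end{Thm}

In the next two lemmas, $V=W[G]$ is an extension by $P\in W$ and $\delta>|P|$ is regular. The first lemma is the only place where forcing is used. It is the familiar cover and approximation argument for small forcing, stated in a form that the second lemma can use in both directions.

\begin{Sublemma}\label{L:small}\mbox{}
\begin{enumerate}
\item[(a)] Every small subset of $W$ is included in a small element of $W$.
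\item[(b)] Let $S\subseteq W$ be a set. If for every small $u\subseteq S$ there is $b\in W$ with $u\subseteq b\subseteq S$, then $S\in W$.
\end{enumerate}
\end{Sublemma}

\begin{proof}
(a) Enumerate the subset by a function $f$ on some $\eta<\delta$, and let $\dot f$ be a name for $f$ that is forced to be a function. For each $p\in P$ and $\xi<\eta$ there is at most one $y\in W$ with $p\forces\dot f(\check\xi)=\check y$. These $y$ form a small set in $W$ that includes the range of $f$.

(b) Let $\dot S$ name $S$. For $p\in G$, the set $S_p=\{y\in W\mid p\forces\check y\in\dot S\}$ belongs to $W$ and is included in $S$. If no $S_p$ equals $S$, choose $y_p\in S\setminus S_p$ for each $p\in G$. The $y_p$ form a small set, so they all lie in some $b\in W$ with $b\subseteq S$. Some $p\in G$ forces $\check b\subseteq\dot S$. Then $y_p\in b\subseteq S_p$, a contradiction.
\end{proof}

\begin{Sublemma}\label{L:test}
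Let $z=\pow(\delta^+)\cap W$. A set of ordinals belongs to $W$ if and only if it passes the $(\delta,z)$-test.
\end{Sublemma}

\begin{proof}
Let $A$ and $\lambda$ be as in Definition \ref{D:test}. By Lemma \ref{L:small}(a), choose for each small $u\subseteq\lambda$ a small $d(u)\in W$ with $u\subseteq d(u)\subseteq\lambda$. Suppose $a=\bigcup_{i<\delta}a_i$ is a $d$-set. Each small subset of $a$ is included in some $a_i$, and $a_i\subseteq d(a_i)\subseteq a$. So $a\in W$ by Lemma \ref{L:small}(b). The transitive collapse of $a$ is therefore a map in $W$, and it sends $a$ injectively into $\delta^+$. Thus
\[
\text{for every $d$-set $a$,}\qquad A\cap a\in W\iff A^a\in z,\tag{$*$}
\]
and if $A\in W$, then $d$ witnesses that $A$ passes the test.

Conversely, suppose $c$ witnesses that $A$ passes. Given a small $u\subseteq A$, define small sets
\[
a_i=u\cup\bigcup_{j<i}\bigl(c(a_j)\cup d(a_j)\bigr)\qquad(i<\delta).
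\]
Their union $a$ is a $c$-set, so $A^a\in z$. It is also a $d$-set, so $A\cap a\in W$ by $(*)$. Since $u\subseteq A\cap a\subseteq A$, Lemma \ref{L:small}(b) gives $A\in W$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:explicit}]
A ground $W$ is the union of the models $L[A]$ for sets of ordinals $A\in W$, so $W=W_{\delta,z}$ by Lemma \ref{L:test}. If $W\neq V$, then (1)--(3) follow. Conversely, assume (1)--(3). As a union of models $L[A]$, the class $W_{\delta,z}$ is transitive and contains a well-ordering of each of its elements. By (1) it is then an inner model of $\ZFC$, and by (2) and (3) it is a ground other than $V$. Finally, (1)--(3) are first-order statements about $\delta,z,P,G$.
\end{proof}

The parameter $z$ belongs to $W$ and determines $\delta$, so the ground model definability theorem has been proved along the way.

\begin{Cor}[Laver, Woodin]
Every ground is definable in $V$ from one of its own elements.
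\end{Cor}

The shortest earlier route that I know is the one in \cite{FHR15}. It establishes the cover and approximation properties; proves Hamkins's uniqueness theorem for two models of a weak theory, passing from common covers to small sets to arbitrary sets; checks that $W\cap V_\gamma$ satisfies that theory, inherits both properties and has the right $\delta^+$; and applies the criterion for inner models. The first and last of these steps remain here. The second is replaced by Lemma \ref{L:test}, and the third is not needed.

\section{Reitz's formula follows}\label{S:Phi}

Theorem 6 of \cite{Rei06} expresses the failure of $\GA$ by a different formula, and I will now show that it too is correct. The theory $\ZFC_\delta$ consists of Zermelo set theory, choice, replacement for functions on $\delta$, and the statement that every set is coded by a set of ordinals. A transitive $M\subseteq V_\gamma$ has the \emph{$\delta$-cover property} if each small $X\subseteq M$ in $V_\gamma$ is included in some $b\in M$ with $|b|^M<\delta$. It has the \emph{$\delta$-approximation property} if it contains each $X\subseteq M$ in $V_\gamma$ such that $X\cap b\in M$ for all such $b$. Posets are coded by subsets of $\delta$, and I write out the nontriviality condition $G\notin z$, which is tacit in \cite{Rei06}.

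\begin{description}
\item[$\Phi(\delta,z,P,G)$:] $\delta$ is regular, $P\in z$ is a poset on an ordinal below $\delta$, and $G\notin z$ is a filter meeting all dense subsets of $P$ in $z$. For each $\beth$-fixed point $\gamma$ of cofinality greater than $\delta$, some transitive $M\models\ZFC_\delta$ of height $\gamma$ satisfies $\pow(\delta)\cap M=z$ and $M[G]=V_\gamma$ and has the $\delta$-cover and $\delta$-approximation properties.
\end{description}

The proof passes through a third first-order form of the axiom, which is the easiest to state.

\begin{Thm}\label{T:Phi}
The following are equivalent.
\begin{enumerate}
\item[(a)] The Ground Axiom fails.
\item[(b)] $\Phi(\delta,z,P,G)$ holds for some $\delta,z,P,G$.
\item[(c)] There are a poset $P$ and a filter $G\subseteq P$ such that every set lies in some $L[A][G]$, where $A$ is a set of ordinals, $P\in L[A]$, and $G$ is $L[A]$-generic and not in $L[A]$.
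\end{enumerate}
\end{Thm}

\begin{proof}
(a)$\to$(b). Let $V=W[G]\neq W$, where $P$ is a poset on an ordinal. Take a regular $\delta>|P|$, and put $z=\pow(\delta)\cap W$ and $M=W\cap V_\gamma$. Since $\gamma$ is a $\beth$-fixed point of cofinality greater than $\delta$ in $W$ as well, $M\models\ZFC_\delta$. Each element of $V_\gamma$ has a name of rank below $\gamma$, so $M[G]=V_\gamma$. The cover property follows from Lemma \ref{L:small}(a), on intersecting the cover with a suitable $W\cap V_\beta$. If $X$ is as in the approximation property, then each small subset of $X$ is included in a set $X\cap b\in M$, so $X\in M$ by Lemma \ref{L:small}(b).

(b)$\to$(c). Given $x$, take $\gamma$ and $M$ as in $\Phi$ with $x\in V_\gamma$. Let $A\in M$ be a set of ordinals coding $P$ and a name for $x$. It suffices to show that every $B\subseteq\delta$ in $L[A]$ belongs to $z$. By condensation, $B\in L_\beta[A]$ for some $\beta<\gamma$. The ranked sentences about $L_\beta[A]$ form a set of finite strings in $M$. Their truth values are given by a well-founded recursion on this set, which Zermelo set theory can carry out. Hence $B\in M$, and so $B\in z$.

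(c)$\to$(a). Fix a regular $\delta>|P|$. Say that $N=L[A]$ \emph{works for} $\alpha$ if $P\in N$, the filter $G$ is $N$-generic and not in $N$, and $V_\alpha\subseteq N[G]$. By (c), some $N$ works for each $\alpha$. There are only set many possibilities for $\pow(\delta^+)\cap N$, so one value $z$ occurs for arbitrarily large $\alpha$. Consider only models $N$ with this value.

Fix $\lambda$. If $N$ works for a large enough $\alpha$, then $N[G]$ agrees with $V$ about $|P|$, $\delta$, $\delta^+$ and the test for subsets of $\lambda$. By Lemma \ref{L:test} applied in $N[G]$, the subsets of $\lambda$ in $N$ are exactly those passing the $(\delta,z)$-test in $V$, so they do not depend on $N$. By coding, for each $\beta$ the set $N\cap V_\beta$ has the same value for all $N$ that work for a large enough $\alpha$. Let $W$ be the union of these values.

Each $W\cap V_\beta$ is an initial segment of some such $N$. It follows that $W$ is transitive, almost universal, closed under the G\"odel operations, and satisfies choice, so it is an inner model of $\ZFC$. Likewise $P\in W$, and $G$ is $W$-generic and not in $W$. Any subset of an ordinal $\lambda$ has a nice name in each $N$ that works for a large enough $\alpha$. The rank of this name is bounded in terms of $\lambda$ and $P$ alone, so there is such a name in $W$. Thus $W[G]$ contains all sets of ordinals, and $V=W[G]$.
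\end{proof}

The step (b)$\to$(c) did not use the cover and approximation properties, so that clause may be deleted from $\Phi$.

\section{Forcing the Ground Axiom without coding}\label{S:forcing}

Reitz obtained models of $\GA$ by coding every set into the continuum function. Hamkins, Reitz and Woodin \cite{HRW08} showed that an iteration of Cohen forcing gives $\GA+V\neq\HOD$ over $L$, and over an arbitrary model after a preparatory coding. The test makes the preparation unnecessary. Below, $\Add(\lambda,1)$ is the poset of binary sequences of length less than $\lambda$.

\begin{Thm}\label{T:force}
Let $\alpha$ be an ordinal. Let $G$ be generic for the Easton-support class iteration that forces with $\Add(\lambda,1)$ at each stage $\lambda>|V_\alpha|$ that is an uncountable regular cardinal of $V[G_\lambda]$. Then $V[G]\models\ZFC+\GA$, and $V[G]$ has the same $V_\alpha$ as $V$.
\end{Thm}

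I will take for granted the standard facts about this iteration: it preserves $\ZFC$ and $V_\alpha$, and its part after a nontrivial stage $\lambda$ adds no subsets of $\lambda$; see \cite[Chapter 21]{Jec03} and \cite[Chapter 2]{Fri00}.

The two lemmas concern an arbitrary universe $V=W[h]$ in which $h\notin W$ is generic for a poset whose conditions are the ordinals below an infinite $\kappa$. The idea of the first, coding a new set by turns along a branch, comes from Groszek and Slaman \cite{GS98} and from Hamkins's work on forcing with a closure point \cite{Ham03}.

\begin{Sublemma}\label{L:tree}
There is no nonempty set $T\subseteq W$ of transfinite sequences such that every member of $T$ has two incompatible extensions in $T$, and $T$ is closed under unions of increasing sequences of nonzero length at most $\kappa$.
\end{Sublemma}

\begin{proof}
Suppose there is. As in Lemma \ref{L:small}(b), write $T=\bigcup_{q\in h}T_q$ with each $T_q\in W$. I claim that for some $q\in h$ and $t_0\in T$, every extension of $t_0$ in $T$ has an extension in $T_q$. Otherwise, build an increasing sequence $\langle s_q\mid q\in h\rangle$ in $T$ such that $s_q$ has no extension in $T_q$. Its union lies in some $T_q$ and extends $s_q$, which is absurd.

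Fix such $q$ and $t_0$. Every extension of $t_0$ in $T$ then has two incompatible extensions in $T_q$. In $W$, choose such a pair $e_0(t),e_1(t)\in T_q$ for every sequence $t$ that has one. In $V$, define $t_i\in T$ for $i\leq\kappa$ by taking unions at limits and setting $t_{i+1}=e_1(t_i)$ if $i\in h$, and $t_{i+1}=e_0(t_i)$ if not. Then $t_\kappa\in T\subseteq W$. But $t_{i+1}$ is whichever of $e_0(t_i),e_1(t_i)$ is an initial segment of $t_\kappa$, so $W$ recovers $h$ by recursion, a contradiction.
\end{proof}

\begin{Sublemma}\label{L:Cohen}
Let $\delta>\kappa$ be regular and $\lambda=(2^{\delta^+})^+$. There is no inner model $U$ of $\ZFC$ with a $U$-generic $g:\lambda\to2$ for $\Add(\lambda,1)^U$ such that $\pow(\lambda)\subseteq U[g]\subseteq V$.
\end{Sublemma}

\begin{proof}
Suppose there is. Since $\Add(\lambda,1)$ adds no bounded subsets of $\lambda$, we have $H_\lambda\subseteq U$, and in particular $h\in U$. Let $N$ consist of the sequences in $W$ of subsets of $\kappa$ that have length less than $\lambda$. Such sequences are coded by bounded subsets of $\lambda$. By the choice of $\lambda$, the test of Lemma \ref{L:test} for a bounded subset of $\lambda$ involves only elements of $H_\lambda$. Hence $N\in U$.

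For a sequence $s$ of subsets of $\kappa$, let $s^h$ be the binary sequence of the same length with $s^h(\xi)=1$ exactly when $s(\xi)$ meets $h$. Take a name $\sigma\in W$ for $g$, and put $\tau(\xi)=\{q<\kappa\mid q\forces\sigma(\check\xi)=1\}$ for $\xi<\lambda$. Then $\tau\in W$ and $\tau^h=g$. As $\tau$ is coded by a subset of $\lambda$, it has an $\Add(\lambda,1)$-name $\dot\tau\in U$. From now on $\forces$ refers to this forcing over $U$. Fix $p\subseteq g$ forcing that $\dot\tau$ is a $\lambda$-sequence with all its proper initial segments in $N$, and that $\dot\tau^h$ is the generic sequence. Let
\[
T=\{s\in N\mid p\subseteq s^h\text{ and }s^h\forces\check s\subseteq\dot\tau\}.
\]
I will show that $T$ contradicts Lemma \ref{L:tree}.

Suppose $s$ is the union of an increasing sequence in $T$ of nonzero length at most $\kappa$. Then $s\in H_\lambda\subseteq U$, and $s^h$ is a condition extending $p$ that forces $\check s\subseteq\dot\tau$. So $s\in N$ by the choice of $p$, and $s\in T$.

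Next, every condition $r_0\supseteq p$ is extended by $s^h$ for some $s\in T$. To see this, choose $r_{n+1}\supseteq r_n$ deciding $\dot\tau\upharpoonright\dom(r_n)$ to be some $s_n\in N$. The $s_n$ are increasing, and $s_n^h=r_n$. Their union $s$ has $s^h=\bigcup_n r_n$, which forces $\check s\subseteq\dot\tau$, so $s\in T$ as before.

In particular $T$ is nonempty. Given $s\in T$, apply the last paragraph to the two one-bit extensions of $s^h$, obtaining $t,t'\in T$. These are incompatible because $t^h$ and $(t')^h$ are. Since $t^h$ forces both $s$ and $t$ to be initial segments of $\dot\tau$, the sequence $t$ extends $s$, and similarly so does $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:force}]
Suppose $V[G]=W[h]$ with $h\notin W$, and take the poset to be on an ordinal $\kappa$. In $V[G]$, choose a regular $\delta$ above $\kappa$ and $|V_\alpha|$, and let $\lambda=(2^{\delta^+})^+$. Then $\lambda$ is regular in $U=V[G_\lambda]$, so stage $\lambda$ adds a $U$-generic $g$ for $\Add(\lambda,1)^U$. All subsets of $\lambda$ in $V[G]$ lie in $U[g]$, contrary to Lemma \ref{L:Cohen} applied in $V[G]$.
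\end{proof}

For the bare existence of an extension satisfying $\GA$, coding gives a proof of comparable length. The gain here is that one standard iteration does the work of several constructions in \cite{Rei06}. It is well known to force $V\neq\HOD$, by weak homogeneity, and for $\alpha=0$ it is the usual forcing of the $\GCH$. Thus it gives $\GA+\GCH+V\neq\HOD$ over any model. Starting above a failure of the $\GCH$ gives $\GA+\neg\GCH$.

\section{Open Questions}

The proof of Lemma \ref{L:test} uses choice to select covers and to build chains of length $\delta$. The definability of grounds without choice has been studied by Gitman and Johnstone \cite{GJ13} and by Usuba \cite{Usu19}, who obtain it from weak forms of choice.

\begin{Question}
Is there a membership test for grounds that works in $\ZF$ alone?
\end{Question}

\end{document}
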